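\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rank}{rank}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}

\begin{document}

\title[Isometric immersions of spheres and products of ovaloids]
{Isometric immersions in low codimension of\\ spheres and products of ovaloids}
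\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C42, 53C24, 53B25}

\begin{abstract}
We prove that a Euclidean isometric immersion of a product of $k\geq 1$
ovaloids of dimension at least $m\geq 3$ extends isometrically to the product
of the enclosed convex bodies if its codimension is at most $k+m-3$. The same
holds in codimension $k+m-2$ if the normal bundle is flat, or if the factors
are round and the immersion is analytic. In particular, every analytic
isometric immersion of $\Sf^n$ into $\R^{2n-1}$ extends to a $C^1$ isometric
immersion of the ball. This fails in $\R^{2n}$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Moore \cite{mo1} says that a Euclidean isometric immersion in
codimension $k$ of a Riemannian product of $k$ compact manifolds, each of
dimension at least two, is a product of hypersurfaces; see \cite{am} and
\cite{bdt} for complete factors. Suppose that the factors are {\it ovaloids},
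that is, smooth boundaries of convex bodies with definite second fundamental
form. Then the classical rigidity theorems of Liebmann, Cohn-Vossen and
Beez-Killing imply that the immersion is the standard one.

Rigidity is lost as soon as the codimension is raised, because the standard
embedding can be composed with any isometric immersion of its ambient space.
One is led to ask up to which codimension such {\it compositions\/} account for
all isometric immersions. Dajczer and Tojeiro \cite{dt3} determined their role
in the local theory of products and warped products in codimension two. In
higher codimension, the splitting theorem of Dajczer and Vlachos \cite{dv}
rules them out by an extrinsic hypothesis.

The question has a long history already for a single round sphere $\Sf^n$.
Codimension two was studied, among others, by O'Neill \cite{on}, Henke
\cite{he}, Whitt \cite{wh} and Moore \cite{mo3}, \cite{mo4}; the paper
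\cite{mo3} also covers hypersurfaces of positive curvature. Up to codimension
$n-2$, composition theorems were obtained in \cite{dt1} under regularity
assumptions on the second fundamental form. An example of Henke, discussed in
\cite{dt1}, shows that a smooth extension need not exist without such
assumptions. The global problem, which goes back to Gromov \cite{gr} and Moore
\cite{mo4}, is whether every isometric immersion of $\Sf^n$ into $\R^{2n-1}$
extends to an isometric immersion, possibly less regular, of the unit ball. For
$n=2$ this is Liebmann's theorem. In codimension $n-1$ no local argument can
settle the problem, for there are many local isometric immersions that are
nowhere compositions. They correspond to solutions of the generalized elliptic
sinh-Gordon equation \cite{dt2}, and they were used in \cite{dt3} to show that
the dimension hypothesis of that paper cannot be weakened.

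Our main result is a global composition theorem for isometric immersions of a
product of $k\geq 1$ ovaloids whose least dimension is $m\geq 3$. If the
codimension is at most $k+m-3$, we prove with no further assumption that the
immersion has a unique continuous extension to the product of the convex bodies
that is a $C^1$ isometric immersion in the interior. We reach the same
conclusion in the critical codimension $k+m-2$ if the normal bundle is flat,
and also if the factors are round and either the immersion is analytic or
$m=3$. An analytic example shows that the conclusion is false in codimension
$k+m-1$. The precise statements are in Section~3.

Thus the extension problem for $\Sf^n$ has a positive answer for all smooth
immersions into $\R^{2n-2}$ and for all analytic immersions into $\R^{2n-1}$.
For the round sphere in codimension two we claim no novelty; see \cite{wh} and
\cite{mo4}. We do not settle the critical codimension in full. In particular,
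the case of a nonanalytic immersion of $\Sf^n$ into $\R^{2n-1}$, $n\geq 4$,
whose normal bundle is not flat is left open.

The proof has two independent parts. In the first, Morse theory for differences
of squared distance functions shows that a pointwise condition on the second
fundamental form prevents the immersion from lengthening any chord. The
extension given by Kirszbraun's theorem then turns out to be isometric. This
part borrows the two-piece property of Banchoff \cite{ba} and the top-sets of
Kuiper \cite{ku} from the theory of tight and taut immersions. In the second
part we show that the pointwise condition also holds in the critical
codimension. We use a family of flat connections of the kind considered by
Ferus and Pedit \cite{fp}, and apply a maximum principle to the exponential
growth rate of their parallel sections as the parameter tends to infinity. The
use of that growth rate was suggested by the WKB analysis of flat connections
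in \cite{knps}.

\section{Preliminaries}

This section fixes the notation and describes the second fundamental form at a
point. Manifolds and immersions are of class $C^\infty$ unless otherwise
stated.\vspace{1ex}

For $1\leq i\leq k$, let $M_i\subset\R^{n_i+1}$ be an ovaloid of dimension
$n_i\geq 2$ bounding the convex body $K_i$. We write
$$
M^n=M_1\times\cdots\times M_k\subset K=K_1\times\cdots\times K_k\subset\R^{n+k}
\quad\mbox{and}\quad m=\min_i n_i.
$$
Let $N_i$ be the inward unit normal of $M_i$ and $b_i$ the corresponding
positive definite second fundamental form. We regard $b_i$ as a form on $TM$ by
means of the projection $X\mapsto X_i$ onto $TM_i$.

Let $f\colon M^n\to\R^{n+k+r}$, $r\geq 0$, be an isometric immersion with
second fundamental form $\a$ and normal bundle $T^\perp M$. Consider the
orthogonal sum
$$
E=T^\perp M\oplus\spa\{\tau_1,\ldots,\tau_k\},\qquad
\<\tau_i,\tau_j\>=-\delta_{ij},
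$$
with the connection that extends the normal connection and makes the $\tau_i$
parallel. Define $\beta\colon TM\times TM\to E$ by
$$
\beta=\a+\sum_i b_i\tau_i.
$$
The Codazzi equations of $f$ and of the inclusion $M^n\subset\R^{n+k}$ say that
$\nabla\beta$ is totally symmetric. The Gauss equations say that $\beta$ is
{\it flat}, that is, $\<\beta(X,Y),\beta(Z,T)\>$ is symmetric in its four
arguments.

For a flat symmetric bilinear form $\beta\colon V\times V\to W$, set
$\beta_X=\beta(X,\cdot)$. The vectors $X$ for which $\beta_X$ has maximal rank
are called {\it regular}, and they form an open dense subset of $V$.

\begin{lemma}[\cite{mo2}]\label{le:reg}
If $X$ is regular, then
$\beta(V,\ker\beta_X)\subset\beta_X(V)\cap\beta_X(V)^\perp$.
\end{lemma}

\begin{proof}
Let $Y\in\ker\beta_X$ and $Z\in V$. For $t\neq 0$ the subspace
$\beta_{X+tZ}(V)$ contains $\beta(Z,Y)$, and it converges to $\beta_X(V)$ as
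$t\to 0$ because $X$ is regular. Moreover,
$\<\beta(Z,Y),\beta(X,T)\>=\<\beta(X,Y),\beta(Z,T)\>=0$ for all $T\in V$.
\end{proof}

\noindent{\bf Definition.} We say that $f$ is of {\it type $A$} at $x\in M^n$
if there exist orthonormal vectors $\zeta_1,\ldots,\zeta_k\in T_x^\perp M$ such
that $\<\a,\zeta_i\>=b_i$ for all $i$. Otherwise, $f$ is of {\it type $B$} at
$x$.\vspace{1ex}

The points of type $A$ form a closed set. For the unit sphere they are the
{\it weak-umbilic\/} points of \cite{mo2}. At a point of type $A$, the form
$\gamma=\a-\sum_i b_i\zeta_i$ takes values in the $r$-dimensional orthogonal
complement of the $\zeta_i$. Since $\beta=\gamma+\sum_i b_i(\zeta_i+\tau_i)$, we
have
\begin{equation}\label{eq:gamma}
\<\beta(X,Y),\beta(Z,T)\>=\<\gamma(X,Y),\gamma(Z,T)\>.
\end{equation}

\begin{proposition}\label{prop:A}
Assume that $r\leq m-2$ and that $f$ is of type $A$ at $x$. Then each subspace
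$$
\Delta_i=\{X\in T_{x_i}M_i:\ \a(X,Y)=b_i(X,Y)\zeta_i\
\mbox{ for all }Y\in T_xM\}
$$
has dimension at least two. The vectors $\zeta_i$ are unique, and they are
continuous on the set of points of type $A$.
\end{proposition}

\begin{proof}
By (\ref{eq:gamma}) the form $\gamma$ is flat. Its target is positive definite,
so by Lemma~\ref{le:reg} its kernel has codimension at most $r$. Hence
$\dim\Delta_i\geq n_i-r\geq 2$. If $\zeta$ is a unit vector with
$\<\a,\zeta\>=b_i$, evaluating on $\Delta_i$ gives $\<\zeta_i,\zeta\>=1$. This
proves uniqueness, and continuity follows by compactness.
\end{proof}

For $k=1$ the next result is due to Moore \cite{mo2}. The proof uses only the
flatness of $\beta$ at the given point.

\begin{proposition}\label{prop:B}
Assume that $r\leq m-2$, and that either $k=1$ or $m\geq 3$. If $f$ is of type
$B$ at $x$, then $r=m-2$. Moreover, there exist an index $h$ with $n_h=m$ and
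orthonormal vectors $\zeta_i\in T^\perp_xM$, $i\neq h$, with orthogonal
complement $P$ of dimension $m-1$, such that:
\begin{itemize}
\item[$(i)$] $\a(X,Y)=\a(X_h,Y_h)+\sum_{i\neq h}b_i(X,Y)\zeta_i$ for all
$X,Y\in T_xM$.
\item[$(ii)$] There is a basis $e_1,\ldots,e_m$ of $T_{x_h}M_h$ with
$\beta(e_i,e_j)=0$ for $i\neq j$, and the vectors $\beta(e_j,e_j)$ form an
orthogonal basis of the Lorentzian space $P\oplus\R\tau_h$. In particular, one
of them is timelike.
\end{itemize}
\end{proposition}

\begin{proof}
Write $V=T_xM=V_1\oplus\cdots\oplus V_k$ and
$$
V_i'=\{Y\in V_i:\ \a(Y,V_j)=0\ \mbox{ for all }j\neq i\}.
$$
For $X\in V$, let $X_i^\perp\subset V_i$ be the $b_i$-orthogonal complement of
$X_i$. Choose a regular vector $X$ for $\beta$ such that $X_i\neq 0$ and
$X_i^\perp\neq V_i'$ for all $i$. Set $\Nc=\ker\beta_X$, let $I$ be the set of
indices $i$ for which the projection of $\Nc$ to $V_i$ is nonzero, and let
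$s=|I|$. Then $\Nc$ is a subspace of $\bigoplus_{i\in I}X_i^\perp$, say of
codimension $c$.

By Lemma~\ref{le:reg}, the subspace $\Uc=\spa\beta(V,\Nc)$ is isotropic and
orthogonal to $\beta_X(V)$. Its projection to $\spa\{\tau_1,\ldots,\tau_k\}$ is
therefore injective, and the image is $\spa\{\tau_i:i\in I\}$. Thus $\Uc$ has a
basis $\zeta_i+\tau_i$, $i\in I$, with $\zeta_i\in T_x^\perp M$ orthonormal.
From
$$
\sum_{i\notin I}n_i+s+c=\rank\beta_X\leq\dim\Uc^\perp=2k+r-s
$$
we obtain
\begin{equation}\label{eq:count}
c+\sum_{i\notin I}(n_i-2)\leq r.
\end{equation}
In particular $c<n_i-1$, so for each $i\in I$ there is a nonzero
$Y\in\Nc\cap V_i$. We have $\beta(Y,Y)=b_i(Y,Y)(\zeta_i+\tau_i)$ and
$$
\<\beta(Y,Y),\beta(Z,T)\>=\<\beta(Y,Z),\beta(Y,T)\>=0
\quad\mbox{for all }Z,T\in V.
$$
Hence $\<\a,\zeta_i\>=b_i$ for $i\in I$.

Since $f$ is of type $B$, some index $h$ is not in $I$. By (\ref{eq:count}) it
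is the only one, and $n_h=m$, $r=m-2$ and $c=0$. If $i\in I$, $Y\in X_i^\perp$
and $Z\in V_j$ with $j\neq i$, then $\beta(Y,Z)$ lies in
$\Uc\cap T_x^\perp M=\{0\}$. Thus $X_i^\perp\subset V_i'$, and $V_i'=V_i$ by the
choice of $X$. It follows that $\beta(V_i,V_j)=0$ whenever $i\neq j$.

The restriction of $\beta$ to $V_h$ takes values in the $m$-dimensional space
$W=P\oplus\R\tau_h$. Since $\Nc\cap V_h=\{0\}$, the map
$\beta_{X_h}\colon V_h\to W$ is an isomorphism. For $i\neq h$, flatness shows
that $\beta(V_i,V_i)$ is orthogonal to $\beta(V_h,V_h)$, hence to $P$. This
proves $(i)$.

Define a commutative product on $V_h$ by $\beta(X_h,Y\cdot Z)=\beta(Y,Z)$. Then
$$
\<\beta(Y\cdot Z,Z'),\beta(X_h,T)\>=\<\beta(Y,Z),\beta(Z',T)\>
\quad\mbox{for all }T\in V_h,
$$
so $\beta(Y\cdot Z,Z')$ is symmetric in $Y,Z,Z'$. The same is then true of
$(Y\cdot Z)\cdot Z'$ and $b_h(Y\cdot Z,Z')$. Therefore the operators
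$Z\mapsto Y\cdot Z$ commute and are self-adjoint with respect to $b_h$. A basis
of common eigenvectors satisfies $e_i\cdot e_j\in\R e_i\cap\R e_j=\{0\}$, that
is, $\beta(e_i,e_j)=0$, for $i\neq j$. The vectors $\beta(e_j,e_j)$ span $W$,
and they are orthogonal by flatness.
\end{proof}

To compare the chords of $M^n$ with those of its image, we set
$$
\rho(x,x')=|f(x)-f(x')|^2-|x-x'|^2,\qquad x,x'\in M^n.
$$
A unit speed curve $c$ in Euclidean space satisfies
$$
|c(s)-c(0)|^2=s^2-\frac12\int_0^s\!\!\int_0^s|\dot c(t)-\dot c(t')|^2dt\,dt'
=s^2-\frac{s^4}{12}|\ddot c(0)|^2+O(s^5).
$$
Applying this to a geodesic and to its image gives, uniformly for unit vectors
$X$,
\begin{equation}\label{eq:chord}
\rho(x,\exp_x sX)=-\frac{s^4}{12}\<\beta(X,X),\beta(X,X)\>+O(s^5).
\end{equation}
Finally, we recall the following extension theorem.

\begin{theorem}[Kirszbraun \cite{ki}]\label{thm:ki}
Any $1$-Lipschitz map from a subset of $\R^a$ into $\R^b$ extends to a
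$1$-Lipschitz map from $\R^a$ into $\R^b$.
\end{theorem}

\section{The results}

We keep the notation of the preceding section. The following is our main result.

\begin{theorem}\label{thm:main}
Let $M^n=M_1\times\cdots\times M_k$, $k\geq 1$, be a product of ovaloids whose
least dimension is $m\geq 3$, and let $f\colon M^n\to\R^{n+k+r}$ be an isometric
immersion. Assume that one of the following holds:
\begin{itemize}
\item[$(a)$] $r\leq m-3$.
\item[$(b)$] $r=m-2$ and $f$ has flat normal bundle.
\item[$(c)$] $r=m-2$, the factors are round spheres and $f$ is real analytic.
\item[$(d)$] $r=1$, $m=3$ and the factors are round spheres.
\end{itemize}
Then $f$ is the restriction of a unique $1$-Lipschitz map
$H\colon K\to\R^{n+k+r}$. Moreover:
\begin{itemize}
\item[$(i)$] In the interior of $K$ the map $H$ is an isometric immersion of
class $C^1$, and its differential extends continuously to the points of $M^n$.
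\item[$(ii)$] Every interior point of $K$ lies in the convex hull of a compact
connected subset of $M^n$ such that $H$ agrees on this hull with an affine
isometric embedding.
\end{itemize}
\end{theorem}

A continuous map on $K$ that is a $C^1$ isometric immersion in the interior is
$1$-Lipschitz, so $H$ is also unique among such maps. If $k=1$, then
$M^n=\partial K$ and $H$ is of class $C^1$ on all of $K$.

Cases $(b)$ to $(d)$ depend on the next result, which for $\Sf^2$ in $\R^3$ is
Liebmann's theorem. Recall that the {\it first normal space\/} at a point is
the span of the values of the second fundamental form.

\begin{theorem}\label{thm:lieb}
Let $M^n$ be an ovaloid, which is assumed to be round if $n=2$. Let
$f\colon M^n\to\R^{n+p}$ be an isometric immersion with flat normal bundle whose
first normal spaces have dimension at most $n-1$. Then $f$ is everywhere of
type $A$.
\end{theorem}

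The bound $r\leq m-2$ in Theorem~\ref{thm:main} cannot be relaxed, even for
analytic immersions of round spheres.

\begin{example}\label{ex:sharp}
Let $R(h)$ be the solution of
$$
R'=qR,\qquad q=\frac{1}{h+\sqrt{1+R^2}},\qquad R(-1)=1.
$$
It is increasing and $0<q\leq 1/(\sqrt2-1)$ for $h\geq -1$. Hence it is defined
and analytic on a neighborhood of $[-1,1]$. For
$(x,h)\in\Sf^m\subset\R^m\times\R$, set
$$
f(x,h)=\frac{R(h)}{\sqrt m}
\left(e^{i\sqrt m\,x_1/R(h)},\ldots,e^{i\sqrt m\,x_m/R(h)}\right)
\in\C^m=\R^{2m}.
$$
Since $|x|^2=1-h^2$, the induced metric is
$$
dR^2+|dx-qx\,dh|^2=|dx|^2+\big(1+(1+R^2)q^2-(1-hq)^2\big)dh^2=|dx|^2+dh^2.
$$
Thus $f\colon\Sf^m\to\R^{2m}$ is an analytic isometric immersion.

The image of the great circle $x=m^{-1/2}\sin t\,(1,\ldots,1)$, $h=-\cos t$, is
congruent to the unit speed plane curve $c=Re^{i\theta}$, where
$R\theta=\sin t$. The function $\theta$ has a positive maximum at some
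$t_0\in(0,\pi)$. There $\dot\theta=0$, so $\dot R$ attains its maximum value $1$
and $\ddot R=0$. Differentiating $R\theta=\sin t$ gives $\cos t_0=\theta>0$ and
$R\ddot\theta=-\sin t_0$ at $t_0$. Therefore $|\ddot c(t_0)|=\sin t_0<1$. By
(\ref{eq:chord}) the map $f$ lengthens some chords, so it has no $1$-Lipschitz
extension to the ball. Its product with standard embeddings of other spheres
gives examples with $r=m-1$ for every $k$.
\end{example}

We state separately what is obtained for the sphere.

\begin{corollary}\label{cor:sphere}
Let $f\colon\Sf^n\to\R^{n+p}$, $n\geq 3$, be an isometric immersion.
\begin{itemize}
\item[$(i)$] If $p\leq n-2$, or if $p=n-1$ and $f$ is analytic, then $f$ extends
to a unique $C^1$ isometric immersion of the closed unit ball. In particular,
$f$ lengthens no chord and its image lies in a closed ball of radius one.
\item[$(ii)$] If $p=n-1$, then the set of weak-umbilic points of $f$ has
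nonempty interior.
\end{itemize}
\end{corollary}

\begin{proof}
Part $(i)$ is contained in Theorem~\ref{thm:main}. On the unit sphere $b_1$ is
the metric, so the basis in Proposition~\ref{prop:B}-$(ii)$ is orthogonal and
the normal curvature vanishes at points of type $B$. If these were dense, the
normal bundle would be flat, contradicting Theorem~\ref{thm:lieb}.
\end{proof}

Isometric homotopies in codimension two, with higher regularity than the ones
below, were constructed in \cite{mo3}; see also \cite{wh}.

\begin{corollary}\label{cor:homotopy}
Under the assumptions of Theorem~\ref{thm:main}, there is a path of $C^1$
isometric immersions, continuous in the $C^1$ topology, that joins $f$ to an
immersion congruent to the inclusion $M^n\subset\R^{n+k}\subset\R^{n+k+r}$.
\end{corollary}

\begin{proof}
Take the origin in the interior of $K$. Set $f_t(x)=H(0)+t^{-1}(H(tx)-H(0))$ for
$0<t\leq 1$, and $f_0(x)=H(0)+dH_0(x)$.
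\end{proof}

In Section~4 we prove that the conclusions of Theorem~\ref{thm:main} hold
whenever $r\leq m-2$ and $f$ is everywhere of type $A$; see
Proposition~\ref{prop:ext}. Theorem~\ref{thm:lieb} is proved in Section~5.
These two results are combined as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ext} it suffices to exclude points of type $B$. In case
$(a)$ this is done by Proposition~\ref{prop:B}. In the other cases, suppose that
$f$ is of type $B$ at $x$, and let $h$ be the index given by that proposition.
Let $g$ be the restriction of $f$ to the copy of $M_h$ through $x$. This copy is
totally geodesic, so the second fundamental form of $g$ is the restriction of
$\a$ to $TM_h$. By Proposition~\ref{prop:B}-$(ii)$ and (\ref{eq:gamma}), the
immersion $g$ is of type $B$ at $x$.

At a point where $f$ is of type $A$, the first normal space of $g$ lies in the
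span of $\zeta_h$ and the values of $\gamma$, so it has dimension at most
$r+1=m-1$. At the other points the same bound follows from
Proposition~\ref{prop:B}. Hence Theorem~\ref{thm:lieb} gives a contradiction
once we know that $g$ has flat normal bundle, that is, that its shape operators
commute.

In case $(b)$, the shape operators of $f$ commute and leave $TM_h$ invariant.
Indeed, at points of type $A$ the subspace $TM_h$ is the image of the shape
operator of $\zeta_h$, and at points of type $B$ we can use
Proposition~\ref{prop:B}-$(i)$.

In cases $(c)$ and $(d)$ the factor $M_h$ is round. At a point where $g$ is of
type $B$, apply Proposition~\ref{prop:B} to its second fundamental form,
regarded as a form with values in a subspace of dimension $m-1$. We obtain an
orthogonal diagonalizing basis. Thus the normal curvature of $g$ vanishes on the
nonempty open set of such points. In case $(c)$ it then vanishes identically. In
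case $(d)$, at each remaining point the shape operators of $g$ form a space of
dimension at most two that contains the identity, so they commute.
\end{proof}

\begin{remark}
For any isometric immersion with $r=m-2\geq 1$, the conclusions of
Theorem~\ref{thm:main} hold if and only if $|\a(X,X)|^2\geq\sum_i b_i(X,X)^2$
for all $X\in TM$. Necessity follows from (\ref{eq:chord}), and sufficiency from
Propositions~\ref{prop:B} and \ref{prop:ext}. We do not know whether this
inequality can fail.
\end{remark}

\section{Immersions of type $A$}

This section is devoted to the following result, whose hypotheses are in force
throughout.

\begin{proposition}\label{prop:ext}
Let $f\colon M^n\to\R^{n+k+r}$, $r\leq m-2$, be an isometric immersion of a
product of ovaloids that is everywhere of type $A$. Then the conclusions of
Theorem~\ref{thm:main} hold.
\end{proposition}

For $x\in M^n$, let $F_x\colon\R^{n+k}\to\R^{n+k+r}$ be the linear isometric
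embedding given by
$$
F_xX=f_*X\ \mbox{ for }X\in T_xM\quad\mbox{and}\quad F_xN_i=\zeta_i.
$$
It depends continuously on $x$ by Proposition~\ref{prop:A}. For $y\in K$ and
$z\in\R^{n+k+r}$, we define $G_{y,z}\colon M^n\to\R$ by
$$
G_{y,z}(x)=|f(x)-z|^2-|x-y|^2.
$$

\begin{lemma}\label{le:crit}
Let $x$ be a critical point of $G=G_{y,z}$.
\begin{itemize}
\item[$(i)$] If $G(x)<0$, then $\Hess G(x)$ is positive definite on a
two-dimensional subspace.
\item[$(ii)$] If $G(x)=0$ and $x$ is a local maximum, then $\Hess G(x)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $y-x=Y+\sum_i t_iN_i$ and $z-f(x)=f_*Z+\xi$, with $Y,Z\in T_xM$ and
$\xi\in T_x^\perp M$. We have $t_i\geq 0$ because $y\in K$. Since
$\grad G(x)=2(Y-Z)$ vanishes,
$$
G(x)=|\xi|^2-\sum_i t_i^2\quad\mbox{and}\quad
\Hess G(x)=2\sum_i t_ib_i-2\<\a,\xi\>.
$$
On $\Delta_i$ the Hessian equals $2(t_i-\<\xi,\zeta_i\>)b_i$. If $G(x)<0$, then
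$\<\xi,\zeta_i\><t_i$ for some $i$, and $(i)$ follows from
Proposition~\ref{prop:A}. In case $(ii)$ we have $\<\xi,\zeta_i\>\geq t_i$ for
all $i$ and $|\xi|^2=\sum_i t_i^2$. Hence $\xi=\sum_i t_i\zeta_i$, and the
Hessian vanishes.
\end{proof}

\begin{lemma}\label{le:conn}
For all $y\in K$, $z\in\R^{n+k+r}$ and $c\leq 0$, the set $\{G_{y,z}\geq c\}$ is
nonempty and connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:crit}-$(i)$, the maximum of $G=G_{y,z}$ is nonnegative. Suppose
that $\{G\geq c\}$ is covered by two disjoint open sets $O_1$, $O_2$ and meets
both. Choose $\eps>0$ such that $G<c-5\eps$ outside $O_1\cup O_2$. Let
$\tilde G$ be a Morse function with $|\tilde G-G|<\eps$. By
Lemma~\ref{le:crit}-$(i)$ and compactness, if $\tilde G$ is close enough to $G$
in the $C^2$ topology, then every critical point of $-\tilde G$ in
$\{G\leq-\eps\}$ has index at least two.

Take a regular value $c'\in(c-4\eps,c-2\eps)$ of $\tilde G$. The set
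$M'=\{\tilde G\geq c'\}$ contains $\{G\geq c\}$ and lies in $O_1\cup O_2$, so it
is disconnected. On its complement $G<-\eps$. Hence $M^n$ is obtained from $M'$,
up to homotopy, by attaching cells of dimension at least two. This contradicts
the connectedness of $M^n$.
\end{proof}

Connectedness turns the infinitesimal information in (\ref{eq:chord}) into a
global inequality.

\begin{lemma}\label{le:short}
We have $\rho\leq 0$ on $M^n\times M^n$.
\end{lemma}

\begin{proof}
Fix $x_0\in M^n$ and consider the unit vector
$\zeta=k^{-1/2}\sum_i\zeta_i(x_0)$. There is $\kappa>0$ such that
$\<\a(X,X),\zeta\>\geq\kappa$ for all unit $X\in T_{x_0}M$. For small $s>0$, set
$\eps=\kappa s^2/2$ and
$$
G=G_{x_0,f(x_0)+\eps\zeta}=\rho(x_0,\cdot)-2\eps\<f-f(x_0),\zeta\>+\eps^2.
$$
Then $G(x_0)>0$. On the geodesic sphere of radius $s$ about $x_0$, we obtain from
(\ref{eq:gamma}) and (\ref{eq:chord}) that
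$$
G\leq-\eps\kappa s^2+\eps^2+O(s^5)=-\frac{\kappa^2s^4}{4}+O(s^5)<0.
$$
By Lemma~\ref{le:conn}, it follows that $G<0$ outside the geodesic ball of radius
$s$. Letting $s\to 0$ gives $\rho(x_0,\cdot)\leq 0$.
\end{proof}

\begin{lemma}\label{le:tangent}
If $\rho(x,x')=0$, then $f_*X'=F_xX'$ for all $X'\in T_{x'}M$.
\end{lemma}

\begin{proof}
The point $(x,x')$ is a maximum of $\rho$. Since $\rho(\cdot,x')=G_{x',f(x')}$
and $\rho$ is symmetric, both diagonal blocks of the Hessian of $\rho$ at
$(x,x')$ vanish by Lemma~\ref{le:crit}-$(ii)$. Being semidefinite, the whole
Hessian vanishes. The cubic Taylor polynomial of $\rho$ is then nonpositive, so
it vanishes too. Applying $\partial_s\partial_t$ and $\partial_s^2\partial_t$ to
$\rho(\exp_xsX,\exp_{x'}tX')$ at $s=t=0$, we get
$$
\<f_*X,f_*X'\>=\<X,X'\>\quad\mbox{and}\quad
\<\a(X,X),f_*X'\>=\sum_i b_i(X,X)\<N_i(x),X'\>
$$
for all $X\in T_xM$. Taking $0\neq X\in\Delta_i$ in the second equation gives
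$\<\zeta_i(x),f_*X'\>=\<N_i(x),X'\>$. Hence $F_x^*f_*X'=X'$, where $F_x^*$ is the
adjoint of $F_x$. The claim follows because $|f_*X'|=|X'|$.
\end{proof}

By Lemma~\ref{le:short} and Theorem~\ref{thm:ki}, the map $f$ has a
$1$-Lipschitz extension $H\colon K\to\R^{n+k+r}$. Fix an interior point $y$ of
$K$, and set $z=H(y)$ and $G=G_{y,z}$. Then $G\leq 0$. Let $\Lc$ be the vector
space of all functions on $M^n$ of the form
$$
\ell(x)=\<a',z-f(x)\>-\<a,y-x\>,\qquad a\in\R^{n+k},\ a'\in\R^{n+k+r}.
$$
With this notation,
\begin{equation}\label{eq:shift}
G_{y+a,z+a'}=G+2\ell+|a'|^2-|a|^2.
\end{equation}
The next lemma adapts Kuiper's method of top-sets.

\begin{lemma}\label{le:top}
There is a compact connected set $D\subset\{G=0\}$ such that $(y,z)$ lies in the
relative interior of the convex hull of $\{(x,f(x)):x\in D\}$.
\end{lemma}

\begin{proof}
Call a compact set $D\subset M^n$ {\it admissible\/} if $D\cap\{\ell\geq 0\}$ is
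nonempty and connected for every $\ell\in\Lc$. Taking $\ell=0$ shows that such a
set is connected. We use twice the following elementary fact. Suppose that
nonempty connected sets $C_s\subset M^n$ contain a compact set $C_0$, and that
all their accumulation points as $s\to 0^+$ lie in $C_0$. Then $C_0$ is nonempty
and connected.

First, $C=\{G=0\}$ is admissible. Indeed, for small $s>0$ the set
$$
C_s=\{G+2s\ell\geq-s^2|a'|^2\}=\{G_{y+sa,z+sa'}\geq-s^2|a|^2\}
$$
is nonempty and connected by Lemma~\ref{le:conn}. It contains
$C_0=C\cap\{\ell\geq 0\}$. Since $G\leq 0$, on $C_s$ we have $\ell\geq-O(s)$ and
$G\geq-O(s)$, so the fact applies.

Second, if $D$ is admissible and $\ell_0\in\Lc$ is nonpositive on $D$, then
$D_0=D\cap\{\ell_0=0\}$ is admissible. For this, apply the fact to
$C_s=D\cap\{\ell_0+s\ell\geq 0\}$ and $C_0=D_0\cap\{\ell\geq 0\}$.

Now choose an admissible $D\subset C$ for which the space of restrictions
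$\Lc|_D$ has least dimension. By the second step, any $\ell\in\Lc$ that is
nonpositive on $D$ vanishes on $D$. The conclusion follows from the separation
theorem for convex sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Let $y$, $z$ and $D$ be as above. Any finitely many points of $D$ can be included
among the points $x^j\in D$ of a finite convex combination
\begin{equation}\label{eq:comb}
(y,z)=\sum_j t_j(x^j,f(x^j)),\qquad t_j>0,\quad\sum_j t_j=1.
\end{equation}
For such a combination and any $(y',z')$, expanding the squares gives
\begin{equation}\label{eq:var}
\sum_j t_jG_{y',z'}(x^j)=|z'-z|^2-|y'-y|^2+\frac12\sum_{i,j}t_it_j\rho(x^i,x^j).
\end{equation}
Taking $(y',z')=(y,z)$ and using Lemma~\ref{le:short}, we see that $\rho=0$ on
$D\times D$. Thus $f|_D$ is the restriction of an affine isometric embedding. If
$H'$ is any $1$-Lipschitz extension of $f$, then (\ref{eq:var}) for
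$(y',z')=(y,H'(y))$ gives $|H'(y)-z|^2\leq 0$. Hence $H$ is unique. The same
computation applies to every convex combination of points of $D$, and shows that
$H$ agrees with the affine embedding on the convex hull of $D$. This proves
$(ii)$.

We claim that
\begin{equation}\label{eq:span}
\mbox{the tangent spaces }T_xM,\ x\in D,\mbox{ span }\R^{n+k}.
\end{equation}
The projection of $D$ to $M_i$ is connected, and its convex hull contains an
interior point of $K_i$. Hence it is infinite. At most two points of an ovaloid
have tangent hyperplanes parallel to a given one, so the tangent hyperplanes
along this projection span $\R^{n_i+1}$. This proves the claim. By
(\ref{eq:span}) and Lemma~\ref{le:tangent}, the map $F=F_x$ is the same for all
$x\in D$.

Next we show that $H$ is differentiable at $y$ with $dH_y=F$. Let $a$ have small
length $\delta>0$, set $a'=H(y+a)-z$, and let $\ell\in\Lc$ correspond to
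$(a,a')$. Then $|a'|\leq\delta$ and $G_{y+a,z+a'}\leq 0$, so (\ref{eq:shift})
yields
\begin{equation}\label{eq:ell}
2\ell\leq\delta^2-G.
\end{equation}
Fix $x\in D$ and a combination (\ref{eq:comb}) that includes $x$. Since
$2\ell(x^j)\leq\delta^2$ and $\sum_j t_j\ell(x^j)=0$, we have
$\ell(x)=O(\delta^2)$. Set $v=F^*a'-a$. For a unit vector $X\in T_xM$,
$$
\ell(\exp_xsX)=\ell(x)-s\<v,X\>+O(\delta s^2)\quad\mbox{and}\quad
G(\exp_xsX)=O(|s|^3),
$$
the latter by Lemma~\ref{le:crit}-$(ii)$. Substituting in (\ref{eq:ell}) with
$s=\pm\delta^{2/3}$ gives $\<v,X\>=O(\delta^{4/3})$. By (\ref{eq:span}),
finitely many such vectors $X$ span $\R^{n+k}$, so $v=O(\delta^{4/3})$.
Therefore
$$
|a'-Fa|^2=|a'|^2-|a|^2-2\<v,a\>\leq-2\<v,a\>=O(\delta^{7/3}),
$$
as required.

It remains to prove the continuity of $dH$. Let $y_\nu$ be interior points of
$K$, with corresponding sets $D_\nu$. Suppose first that $y_\nu$ converges to the
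interior point $y$. Choose $x_\nu\in D_\nu$, so that $dH_{y_\nu}=F_{x_\nu}$, and
let $x$ be any accumulation point of $x_\nu$. Then $G(x)=0$, and (\ref{eq:var})
for $(y',z')=(x,f(x))$ gives $\sum_j t_j\rho(x,x^j)=0$. Hence $\rho(x,\cdot)=0$
on $D$, and $F_x=F$ by Lemma~\ref{le:tangent} and (\ref{eq:span}). Thus
$dH_{y_\nu}\to dH_y$.

Suppose now that $y_\nu\to x\in M^n$. The affine function
$\phi=\sum_i\<\,\cdot-x,N_i(x)\>$ vanishes at $x$ and is positive on the rest of
$M^n$. Since $y_\nu$ lies in the convex hull of $D_\nu$, there is
$x_\nu\in D_\nu$ with $\phi(x_\nu)\leq\phi(y_\nu)\to 0$. Hence $x_\nu\to x$ and
$dH_{y_\nu}=F_{x_\nu}\to F_x$. This completes the proof of $(i)$.
\end{proof}

\section{Immersions of type $B$}

In this section we prove Theorem~\ref{thm:lieb}, whose hypotheses are assumed
throughout. Since $k=1$, we write $N$, $b$ and $\tau$ without indices, and we
denote by $S$ the shape operator of $M^n\subset\R^{n+1}$. For $\mu\in E$, define
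$B_\mu$ by $\<B_\mu X,Y\>=\<\beta(X,Y),\mu\>$. Thus $B_\tau=-S$, and $B_\xi$ is
the shape operator of $f$ for $\xi\in T^\perp M$.

All the operators $B_\mu$ commute. Indeed, by the Ricci equation there is at each
point an orthonormal basis $e_1,\ldots,e_n$ that diagonalizes $\a$. By the Gauss
equations, $Se_i\wedge Se_j$ is a multiple of $e_i\wedge e_j$. Since $S$ is
invertible, $Se_i\in\spa\{e_i,e_j\}$ for all $j\neq i$. Hence $S$ is diagonal if
$n\geq 3$. For a round sphere there is nothing to prove.

Let $U$ be the open set of points of type $B$. We suppose that $U$ is nonempty
and derive a contradiction. By Proposition~\ref{prop:B} we have $p\geq n-1$. At
a point of $U$, apply that proposition to $\a$ regarded as a form with values in
a normal subspace of dimension $n-1$. It follows that the values of $\beta$ span
a Lorentzian space of dimension $n$ that contains $\tau$. The vectors
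$\beta(e_i,e_i)$ span this space and are orthogonal by flatness. After
reordering,
$$
\beta(e_i,e_i)=a_i/v_i,\qquad v_i>0,
$$
where $a_1,\ldots,a_n$ are orthonormal and $a_n$ is the timelike one. Some
$B_\mu$ has simple eigenvalues, so the $e_i$, $a_i$ and $v_i$ can be chosen
smooth near any point of $U$. We write $Se_i=k_ie_i$ and
$\omega_i=\<\,\cdot\,,e_i\>/v_i$.

The function $u$ in the next lemma is one of the principal coordinates of
\cite{mo2} and \cite{dt2}. What matters here is that it solves an elliptic
equation whose coefficients stay bounded up to the boundary of $U$.

\begin{lemma}\label{le:ell}
The form $\omega_n$ is closed. Any local function $u$ with $du=\omega_n$
satisfies $Lu=0$, where
$$
L\psi=\Hess\psi(e_n,e_n)+\sum_{j<n}p_j\Hess\psi(e_j,e_j)-q\,e_n(\psi)
$$
and the coefficients $p_j>0$ and $q$ are bounded by a constant that depends only
on $M^n$.
\end{lemma}

\begin{proof}
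We have $\omega_n(X)=-\<\beta(X,e_n),a_n\>$. Both
$\<\beta(X,\nabla_Ye_n),a_n\>$ and $\<\beta(X,e_n),\nabla_Ya_n\>$ vanish, since
$e_n$ and $a_n$ have constant length. Hence
$(\nabla_Y\omega_n)(X)=-\<(\nabla_Y\beta)(X,e_n),a_n\>$, which is symmetric in
$X$ and $Y$.

For $j<n$, set $\Gamma_j=\<\nabla_{e_j}e_n,e_j\>$. The Codazzi equation
$(\nabla_{e_n}\beta)(e_j,e_j)=(\nabla_{e_j}\beta)(e_n,e_j)$ reads
$$
\nabla_{e_n}(a_j/v_j)=\Gamma_j(a_n/v_n-a_j/v_j),
$$
so $\nabla_{e_n}a_j=\Gamma_j(v_j/v_n)a_n$. The functions
$V_i=-\<a_i,\tau\>=k_iv_i$ therefore satisfy $e_n(V_j)=\Gamma_jv_jk_n$. Since
$\tau$ is a unit timelike vector in the span of the $a_i$,
\begin{equation}\label{eq:V}
V_n^2=1+\sum_{j<n}V_j^2.
\end{equation}
Set
$$
p_j=\frac{k_nV_j^2}{k_jV_n^2}\quad\mbox{and}\quad
q=\frac{e_n(k_n)}{k_n}=\frac{(\nabla_{e_n}b)(e_n,e_n)}{k_n}.
$$
These are bounded by (\ref{eq:V}) and the compactness of the ovaloid.
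Differentiating (\ref{eq:V}) along $e_n$ and dividing by $2V_n^2$ gives
$$
q+\frac{e_n(v_n)}{v_n}=\sum_{j<n}p_j\Gamma_j.
$$
Since $\grad u=e_n/v_n$, we have $\Hess u(e_n,e_n)=-e_n(v_n)/v_n^2$ and
$\Hess u(e_j,e_j)=\Gamma_j/v_n$. Thus the last equation is $Lu=0$.
\end{proof}

The function $u$ is defined only locally on $U$, and only up to sign and an
additive constant, so the maximum principle cannot be applied to it. We now
construct a substitute defined on all of $M^n$.

Let $\Ec=(M^n\times\R^{n+1})\oplus E$ carry the sum $\tilde\nabla$ of the trivial
connection and the connection of $E$. It is flat because the normal bundle is
flat. Define a one-form $\Theta$ with values in the endomorphisms of $\Ec$ by
$$
\Theta(X)Y=\beta(X,Y),\qquad\Theta(X)N=0,\qquad\Theta(X)\mu=-B_\mu X,
$$
for $X,Y\in TM$ and $\mu\in E$.

\begin{lemma}\label{le:flat}
The connection $\tilde\nabla-\lambda\Theta$ is flat for every $\lambda\in\R$.
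\end{lemma}

\begin{proof}
We must show that $[\Theta(X),\Theta(Y)]=0$ and $d^{\tilde\nabla}\Theta=0$. The
expressions
\begin{align*}
\<\Theta(X)\Theta(Y)Z,T\>&=-\<\beta(Y,Z),\beta(X,T)\>,\\
\<\Theta(X)\Theta(Y)\mu,\mu'\>&=-\<B_{\mu'}X,B_\mu Y\>
\end{align*}
are symmetric in $X$ and $Y$, because $\beta$ is flat and the $B_\mu$ commute.
This gives the first identity. The endomorphisms $\Theta(X)$ are skew-adjoint and
interchange the two parallel summands of $\Ec$. It therefore suffices to check
the second identity on a constant vector $c\in\R^{n+1}$. Its tangent component
$Z$ satisfies $\nabla_XZ=\<c,N\>SX$, so $d^{\tilde\nabla}\Theta(X,Y)c$ equals
$$
(\nabla_X\beta)(Y,Z)-(\nabla_Y\beta)(X,Z)
+\<c,N\>\big(\beta(Y,SX)-\beta(X,SY)\big).
$$
This vanishes by the Codazzi equation and because $S$ commutes with every $B_\mu$.
\end{proof}

\begin{lemma}\label{le:w}
There is a nonconstant Lipschitz function $w\colon M^n\to\R$ such that:
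\begin{itemize}
\item[$(i)$] At every point of type $A$, the function $w$ is differentiable and
$dw=0$.
\item[$(ii)$] Near every point of type $B$ we have $w=\varphi\circ u$, where
$du=\omega_n$ and $\varphi$ is a convex function on an open interval.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x_0\in U$. Since $M^n$ is simply connected, Lemma~\ref{le:flat} gives for
each $\lambda\geq 1$ a nowhere vanishing section $\sigma_\lambda$ of $\Ec$ over
all of $M^n$ such that
\begin{equation}\label{eq:sigma}
\tilde\nabla\sigma_\lambda=\lambda\Theta\sigma_\lambda,\qquad
\sigma_\lambda(x_0)=e_n+a_n.
\end{equation}
Choose a smooth positive definite metric on $\Ec$. The functions
$\lambda^{-1}\log\|\sigma_\lambda\|$ are uniformly Lipschitz and are bounded at
$x_0$. Along some sequence $\lambda\to\infty$, which we fix, they converge
uniformly to a Lipschitz function $w$. The limit does not change if the norm is
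replaced locally by any other continuous norm independent of
$\lambda$.\vspace{1ex}

\noindent{\it For $(i)$.} Let $x$ be of type $A$ and $X\in T_xM$. By
(\ref{eq:gamma}),
$$
\<\Theta(X)^2Z,T\>=-\<\gamma(X,Z),\gamma(X,T)\>,
$$
so $\Theta(X)^2$ is symmetric and negative semidefinite on $\R^{n+1}$. A complex
eigenvector of $\Theta(X)$ with nonzero eigenvalue has a nonzero component in the
first summand. Hence all eigenvalues of $\Theta(X)$ are purely imaginary.

The commuting operators $\Theta(X)$, $X\in T_xM$, are simultaneously upper
triangular in some basis of $\Ec_x\otimes\C$. By rescaling the basis vectors we
can make the entries above the diagonal as small as we please for all unit $X$.
Thus, given $\eps>0$, there is a Hermitian product $(\,,)$ on $\Ec_x\otimes\C$
such that
$$
|\operatorname{Re}\,(\Theta(X)\sigma,\sigma)|\leq\eps|X|(\sigma,\sigma)
\quad\mbox{for all $X$ and $\sigma$}.
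$$
Extend it to a $\tilde\nabla$-parallel Hermitian metric. On a small geodesic ball
about $x$ the inequality holds with $2\eps$ in place of $\eps$. For the
corresponding norm, (\ref{eq:sigma}) shows that the gradient of
$\lambda^{-1}\log\|\sigma_\lambda\|$ has length at most $2\eps$ on this ball.
Hence $|w(x')-w(x)|\leq 2\eps\,d(x,x')$ there, and $(i)$ follows.\vspace{1ex}

\noindent{\it For $(ii)$.} Around a point of $U$, take a small coordinate box in
which $u$ is one of the coordinates. Complete
$N,e_1,\ldots,e_n,a_1,\ldots,a_n$ to a smooth frame of $\Ec$ by sections of $E$
orthogonal to the $a_i$. Let $(\,,)$ now be the positive definite metric for
which this frame is orthonormal. We have
$$
\Theta e_i=\omega_ia_i\ \ (i\leq n),\qquad
\Theta a_j=-\omega_je_j\ \ (j<n),\qquad\Theta a_n=\omega_ne_n,
$$
and $\Theta$ annihilates the other vectors of the frame. In this frame,
(\ref{eq:sigma}) becomes
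$$
d\sigma=(\lambda\Lambda\,du+\lambda J+\Omega)\sigma,\qquad\sigma=\sigma_\lambda.
$$
Here $\Lambda$ is the constant symmetric matrix that interchanges $e_n$ and $a_n$
and annihilates the rest of the frame. The one-form $J$ takes values in
skew-symmetric matrices that commute with $\Lambda$. The one-form $\Omega$ is
bounded and independent of $\lambda$.

Set $\nu_\lambda=(\Lambda\sigma,\sigma)/\|\sigma\|^2\in[-1,1]$. Then
\begin{equation}\label{eq:dlog}
d\big(\lambda^{-1}\log\|\sigma\|\big)=\nu_\lambda\,du+O(1/\lambda)
\end{equation}
uniformly on the box. Hence $w$ is constant on the level sets of $u$, that is,
$w=\varphi\circ u$. Let a prime denote the derivative along a coordinate line
with parameter $u$, and set $\eta=(\Lambda-\nu_\lambda)\sigma$. Then
$(\eta,\sigma)=0$, and $(\eta,J\sigma)=0$ because $(\Lambda-\nu_\lambda)J$ is
skew-symmetric. If $C$ is a bound for the norm of $\Omega(\partial_u)$, we obtain
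\begin{equation}\label{eq:nu}
\nu_\lambda'=\frac{2(\eta,\sigma')}{\|\sigma\|^2}
\geq 2\lambda\frac{\|\eta\|^2}{\|\sigma\|^2}-2C\frac{\|\eta\|}{\|\sigma\|}
\geq-\frac{C^2}{2\lambda}.
\end{equation}
By (\ref{eq:dlog}) and (\ref{eq:nu}), the function $\varphi$ is a uniform limit
of primitives of the nondecreasing functions $\nu_\lambda+C^2u/(2\lambda)$. Hence
it is convex.\vspace{1ex}

Finally, $\nu_\lambda(x_0)=1$ by the initial condition in (\ref{eq:sigma}). By
(\ref{eq:nu}), on the coordinate line through $x_0$ we have $\nu_\lambda\to 1$
uniformly for $u\geq u(x_0)$. Thus $\varphi$ has slope one there, and $w$ is not
constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lieb}]
We show by Hopf's barrier argument that a function $w$ as in Lemma~\ref{le:w}
cannot exist. Choose a point $x_1$ and an open neighborhood $O$ of it such that
$w<\max w$ on the closure of $O$. Since $M^n\setminus\{x_1\}$ is diffeomorphic to
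$\R^n$, it carries a smooth function $\psi$ without critical points. On the
compact set $M^n\setminus O$, the Hessian of $\psi$ is bounded and $|\grad\psi|$
lies between two positive constants. By Lemma~\ref{le:ell}, there is $\kappa>0$
such that
\begin{equation}\label{eq:kappa}
\kappa|\grad\psi|^2+L\psi>0\quad\mbox{on }U\setminus O.
\end{equation}

Set $\chi=e^{\kappa\psi}$. For small $\eps>0$, the maximum of $w+\eps\chi$ on
$M^n\setminus O$ is attained at an interior point $x$. Since $d\chi\neq 0$,
Lemma~\ref{le:w}-$(i)$ shows that $x\in U$. By Lemma~\ref{le:w}-$(ii)$, there is
$c\in\R$ such that
$$
w\geq w(x)+c(u-u(x))
$$
near $x$. Hence $cu+\eps\chi$ also has a local maximum at $x$. Its gradient
vanishes there, so $\grad\psi(x)$ is a multiple of $e_n$. Its Hessian is negative
semidefinite, so $Lu=0$ gives at $x$ that
$$
0\geq L(cu+\eps\chi)=\eps\kappa\chi\big(\kappa|\grad\psi|^2+L\psi\big).
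$$
This contradicts (\ref{eq:kappa}). Therefore $U$ is empty.
\end{proof}

\end{document}
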